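\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Co}{\mathcal{C}^\omega}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\ug}{\mathfrak{u}}

\begin{document}

\title[Holomorphic realization of Stinespring representations]
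{A short proof of the holomorphic realization theorem
for Stinespring representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$C^*$-algebra; conditional expectation; Porta--Recht decomposition;
homogeneous vector bundle; Stinespring dilation; Karcher mean}
\subjclass[2020]{Primary 46L05; Secondary 46L07; 58B12; 22E65; 47A64}

\begin{abstract}
Belti\c t\u a and Gal\'e realized Stinespring representations of a unital
$C^*$-algebra $A$ on holomorphic sections of a vector bundle over $\G_A/\G_B$,
where $B$ is the range of a conditional expectation $E$, and they identified
this base with the tangent bundle of $\U_A/\U_B$.
Their proof combines a theory of reproducing kernels with the decomposition
theorem of Porta and Recht. We give a short proof that assumes neither.
Existence, uniqueness and analyticity of the decomposition are all derived from
the inequality $\|E(\log|ae^Z|-\log|a|)\|\ge\|Z\|$, for invertible $a\in A$ and
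self-adjoint $Z\in B$, which holds because inversion reverses order.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A geometric model of a group representation presents it as the action by
translations on sections of a homogeneous vector bundle, as in the
Bott--Borel--Weil theorem \cite{Bo57}. For GNS representations restricted to the
unitary group $\U_A$ of a $C^*$-algebra $A$, such models were built by
Belti\c t\u a and Ratiu \cite{BR07}. Their base is $\U_A/\U_B$, where $B$ is the
range of a conditional expectation $E$ on $A$.

Belti\c t\u a and Gal\'e \cite{BG08} made these models holomorphic by passing to
the groups $\G_A$ and $\G_B$ of invertible elements. Their main theorem
\cite[Theorem~6.10]{BG08} has two halves. (We use the numbering of the arXiv
version of July 2007.) The geometric half says that $\G_A$ has an analytic polar
decomposition relative to $E$, which makes $\G_A/\G_B$ both a complexification
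of $\U_A/\U_B$ and its tangent bundle. The other half realizes Stinespring
representations on holomorphic sections over $\G_A/\G_B$. It is obtained from a
theory of like-Hermitian bundles and reproducing $(-*)$-kernels.

The difficult point is the polar decomposition, which \cite{BG08} quotes from
Porta and Recht \cite{PR94}. It is an operator version of a theorem of Mostow
\cite{Mo55}, and it grew out of the study of the differential geometry of the
cone of positive invertible elements. Conde and Larotonda \cite{CL10} proved a
more general splitting theorem within Neeb's theory \cite{Ne02} of
Banach--Finsler manifolds of seminegative curvature. It applies to
$C^*$-algebras because of the curvature property of the cone found in
\cite{CPR92}. Miglioli \cite{Mi13} deduced the geometric half of the theorem from
that splitting. For expectations coming from an involutive automorphism there
are explicit formulas; see \cite{KL26} for the case of symmetric cones.
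The general case, however, includes the solvability of the Karcher equation in
an arbitrary unital $C^*$-algebra (see Section~\ref{karcher}). That problem was
posed in \cite{LL14} and settled in \cite{LP17} by nonlinear semigroups and in
\cite{La19} by analytic continuation.

\textbf{Outline of the argument.}
We prove the whole theorem of Belti\c t\u a and Gal\'e, the decomposition
included; it is Theorem~\ref{main} below. To decompose $a\in\G_A$ is to find a
zero of the map $F=E(\log|\cdot|)$ in the coset $a\G_B$. The new ingredient is
the estimate
$$
\|F(ae^Z)-F(a)\|\ge\|Z\|\qquad(Z=Z^*\in B),
$$
which is proved by evaluating a resolvent at a single state. It shows at once
that zeros in a coset are unique up to $\U_B$. Since it holds at every point,
and not only at the zeros of $F$, it also bounds the inverse of the derivative of
$F$ along the cosets by~$1$ everywhere. Newton's method in continuous time
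therefore reaches a zero from any starting point, and the implicit function
theorem gives analyticity. No Finsler metric, curvature estimate or tubular
neighborhood is needed.

The tools used around this estimate are classical. They are the resolvent proof
of the operator monotonicity of the logarithm, the method of continuity for
linear operators, and the path lifting behind Hadamard's global inverse function
theorem. The closest earlier estimate we know of is an inequality of Yamazaki
\cite{Ya12} for Karcher means (Remark~\ref{yamazaki}). For those means a
different flow was studied in \cite{LP17}, and analyticity was deduced from a
Lipschitz bound in \cite{La19}; both papers start from the existence theorem of
\cite{LL14} for $\Bc(\Hc)$. Our $F$ plays the part of the moment map in the
finite-dimensional approach to Mostow's theorem in \cite{HS07}.

The material is arranged as follows:
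\begin{enumerate}
\item[-] Section~\ref{polar} proves the estimate and the decomposition;
\item[-] Section~\ref{homog} passes to the quotient spaces, a formal step in
which we follow \cite{BG08};
\item[-] Section~\ref{stine} completes the proof. The realization operator is the
one of \cite{BR07} and \cite{BG08}, but its properties are checked directly, and
the reproducing kernel is read off afterwards;
\item[-] Section~\ref{karcher} specializes the argument to the Karcher equation.
\end{enumerate}

\section{Conditional expectations and polar decompositions}\label{polar}

\begin{notation}\label{set}
Throughout, $\1\in B\subseteq A$ are $C^*$-algebras and $E\colon A\to B$ is a
conditional expectation, that is, a projection of norm one onto $B$. By
Tomiyama's theorem \cite{To57}, $E$ is a positive $B$-bimodule map. We write
$\G_A$, $\U_A$, $\G_A^+$, $A_\sa$ and $\ug_A$ for the sets of invertible,
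unitary, positive invertible, self-adjoint and skew-adjoint elements of $A$, and
likewise for $B$. Put $\pg=(\Ker E)\cap\ug_A$ and $|a|=(a^*a)^{1/2}$.

By the holomorphic functional calculus, the map
$$
F\colon\G_A\to B_\sa,\qquad F(a)=E(\log|a|)=\tfrac12E(\log a^*a),
$$
is real analytic. Since $|av|=v^*|a|v$ for unitary $v$, we have
\begin{equation}\label{equiv}
F(av)=v^*F(a)v\qquad(a\in\G_A,\ v\in\U_B).
\end{equation}
The ordinary polar decomposition shows that
\begin{equation}\label{zeros}
\U_A\times\pg\to F^{-1}(0),\qquad(u,X)\mapsto ue^{\ie X},
\end{equation}
is a bijection, with inverse $n\mapsto(n|n|^{-1},-\ie\log|n|)$.
Finally, the derivative of $F$ along the cosets of $\G_B$ gives bounded
real-linear operators
$$
L_a\colon B_\sa\to B_\sa,\qquad
L_aZ=\de F_a(aZ)=\frac{\de}{\de t}\Big|_{t=0}F(ae^{tZ}),
$$
which depend real analytically on $a\in\G_A$.
\qed
\end{notation}

\begin{lemma}\label{key}
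If $a\in\G_A$ and $Z\in B_\sa$, then $\|F(ae^Z)-F(a)\|\ge\|Z\|$.
\end{lemma}

\begin{proof}
Take $r$ in the spectrum of $Z$ with $|r|=\|Z\|$. Extend the character of
$C^*(\1,Z)$ that sends $Z$ to $r$ to a state $\omega$ of $B$, and consider the
state $\psi=\omega\circ E$ of $A$. As $\psi((e^{-Z}-e^{-r})^2)=0$, the
Cauchy--Schwarz inequality gives
$\psi(e^{-Z}x)=\psi(xe^{-Z})=e^{-r}\psi(x)$ for all $x\in A$.

Suppose that $r=\|Z\|$, so that $e^{-2Z}\ge e^{-2r}\1$, and put $p=a^*a$.
For $s>0$ we have $s+e^Zpe^Z=e^Z(se^{-2Z}+p)e^Z$. Since inversion reverses the
order on $\G_A^+$,
$$
\begin{aligned}
\psi\bigl((s+e^Zpe^Z)^{-1}\bigr)
&=e^{-2r}\psi\bigl((se^{-2Z}+p)^{-1}\bigr)\\
&\le e^{-2r}\psi\bigl((se^{-2r}+p)^{-1}\bigr)
=\psi\bigl((s+e^{2r}p)^{-1}\bigr).
\end{aligned}
$$
The norm convergent integral
$\log x=\int_0^\infty\bigl((s+1)^{-1}-(s+x)^{-1}\bigr)\,\de s$, for $x\in\G_A^+$,
turns this into
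$$
\psi\bigl(\log(e^Zpe^Z)\bigr)\ge\psi\bigl(\log(e^{2r}p)\bigr)=2r+\psi(\log p),
$$
which means that $\omega\bigl(F(ae^Z)-F(a)\bigr)\ge r$.
If $r=-\|Z\|$, then $e^{-2Z}\le e^{-2r}\1$ and these inequalities are all
reversed. In both cases
$\bigl|\omega\bigl(F(ae^Z)-F(a)\bigr)\bigr|\ge\|Z\|$.
\end{proof}

\begin{lemma}\label{inverse}
For every $a\in\G_A$ the operator $L_a$ is invertible, and $\|L_a^{-1}\|\le1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{key} to $tZ$ and let $t\to0$ to get $\|L_cZ\|\ge\|Z\|$ for all
$c\in\G_A$. So if $L_c$ is invertible then $\|L_c^{-1}\|\le1$, and by the Neumann
series every operator at distance less than $1$ from $L_c$ is invertible too.
Write $a=u|a|$. Then $L_u=\id$, because $F(ue^{tZ})=tZ$. By uniform continuity,
the path $t\mapsto L_{u|a|^t}$, $0\le t\le1$, leads from $\id$ to $L_a$ in
finitely many steps of norm less than~$1$.
\end{proof}

\begin{proposition}\label{orbit}
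For every $a\in\G_A$ there is $g\in\G_B$ with $F(ag)=0$. For any such $g$,
$$
a\G_B\cap F^{-1}(0)=ag\U_B.
$$
\end{proposition}

\begin{proof}
For $g\in\G_B$ put $Z(g)=-L_{ag}^{-1}F(a)$. This is a real analytic function of
$g$, and $\|Z(g)\|\le M:=\|F(a)\|$ by Lemma~\ref{inverse}. Let
$g\colon[0,\tau)\to\G_B$ be the maximal solution of
$$
g'=gZ(g),\qquad g(0)=\1,
$$
in the open subset $\G_B$ of $B$. Then $(g^{-1})'=-Z(g)g^{-1}$, and Gronwall's
inequality gives $\|g(t)^{\pm1}\|\le e^{Mt}$. If $\tau$ were finite, $g$ and
$g^{-1}$ would have bounded derivatives. They would thus converge to mutually
inverse elements of $B$ as $t\to\tau$, and the solution could be continued.
Hence $\tau=\infty$. Along the solution,
$$
\frac{\de}{\de t}F(ag(t))=L_{ag(t)}Z(g(t))=-F(a),
$$
so $F(ag(1))=0$.

Now let $n=ag$ be any zero of $F$ in $a\G_B$. Write an arbitrary $w\in\G_B$ as
$w=e^Yv$ with $Y\in B_\sa$ and $v\in\U_B$. By \eqref{equiv}, $F(nw)=0$ if and
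only if $F(ne^Y)=0$. By Lemma~\ref{key}, this happens if and only if $Y=0$.
\end{proof}

We can now recover the theorem of Porta and Recht \cite{PR94}.

\begin{theorem}\label{PR}
The map
$$
\U_A\times\pg\times\G_B^+\to\G_A,\qquad(u,X,b)\mapsto ue^{\ie X}b,
$$
is a real analytic diffeomorphism.
\end{theorem}

\begin{proof}
The map is clearly real analytic. Given $a\in\G_A$, choose $g\in\G_B$ with
$F(ag)=0$. By Proposition~\ref{orbit}, the elements $b\in\G_B$ with
$F(ab^{-1})=0$ form the coset $\U_Bg^{-1}$, and its only positive element is
$b(a):=|g^{-1}|$. In view of \eqref{zeros}, the map is bijective, and its inverse
$a\mapsto(u(a),X(a),b(a))$ is real analytic as soon as $b(\cdot)$ is.

Fix $a_0\in\G_A$ and $g_0\in\G_B$ with $F(a_0g_0)=0$. The map
$(a,Z)\mapsto F(ag_0e^Z)$ on $\G_A\times B_\sa$ vanishes at $(a_0,0)$, where its
partial derivative in $Z$ is the invertible operator $L_{a_0g_0}$. The analytic
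implicit function theorem provides a real analytic solution $Z(a)$ of
$F(ag_0e^Z)=0$ for $a$ near $a_0$. There $b(a)=|e^{-Z(a)}g_0^{-1}|$, which is
real analytic.
\end{proof}

\section{Homogeneous spaces and vector bundles}\label{homog}

We first recall the manifold structures to which the main theorem refers.

\begin{remark}\label{standard}
Let $(G,H)$ be $(\G_A,\G_B)$ or $(\U_A,\U_B)$, and let ``analytic'' mean
holomorphic in the first case and real analytic in the second. Since
$A=B\oplus\Ker E$ and $\ug_A=\ug_B\oplus\pg$, the group $H$ is a Banach--Lie
subgroup of $G$ with complemented Lie algebra. For such a subgroup, $G/H$ is an
analytic manifold and $G\to H\mbox{-cosets}$, $a\mapsto aH$, is an analytic
submersion onto it \cite[Theorem~8.19]{Up85}. In particular this map has
analytic local sections.

If $\rho$ is an analytic representation of $H$ on a Banach space $W$, then
$G\times_HW$ denotes the quotient of $G\times W$ by the relations
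$[(aw,f)]=[(a,\rho(w)f)]$, $w\in H$. It is a vector bundle over $G/H$, trivialized
by the local sections. Hence a map defined on $G/H$ or on $G\times_HW$ is
analytic exactly when its lift to $G$ or to $G\times W$ is. Likewise, the
analytic sections of the bundle are the maps $aH\mapsto[(a,\varphi(a))]$, where
$\varphi\colon G\to W$ is analytic and
\begin{equation}\label{sections}
\varphi(aw)=\rho(w)^{-1}\varphi(a)\qquad(a\in G,\ w\in H).
\end{equation}

The group $\U_B$ acts on $\pg$ by conjugation, and the differential of the
quotient map identifies $\pg$ equivariantly with the tangent space of $\U_A/\U_B$
at the base point. Thus
$[(u,X)]\mapsto\frac{\de}{\de t}\big|_{t=0}\,ue^{tX}\U_B$ identifies
$\U_A\times_{\U_B}\pg$ with the tangent bundle $T(\U_A/\U_B)$.
\qed
\end{remark}

\begin{corollary}\label{tangent}
The formula $\Psi([(u,X)])=ue^{\ie X}\G_B$ defines a $\U_A$-equivariant real
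analytic diffeomorphism $\Psi\colon\U_A\times_{\U_B}\pg\to\G_A/\G_B$.
\end{corollary}

\begin{proof}
For $v\in\U_B$ we have $ue^{\ie X}v=uv\,e^{\ie v^{-1}Xv}$. So \eqref{zeros}
identifies $\U_A\times_{\U_B}\pg$ with the set $F^{-1}(0)/\U_B$, and
Proposition~\ref{orbit} says that $\Psi$ is well defined and bijective.
Equivariance is clear. The maps $\Psi$ and $\Psi^{-1}$ are induced by
$(u,X)\mapsto ue^{\ie X}$ and $a\mapsto(u(a),X(a))$, which are real analytic by
Theorem~\ref{PR}.
\end{proof}

The restriction of $\Psi$ to the zero section is the map
$$
\lambda\colon\U_A/\U_B\to\G_A/\G_B,\qquad u\U_B\mapsto u\G_B,
$$
which is therefore a real analytic embedding.

\section{Realization of Stinespring representations}\label{stine}

\begin{definition}\label{data}
Let $\Hc_0$ be a complex Hilbert space and $\Phi\colon A\to\Bc(\Hc_0)$ a unital
completely positive map. Stinespring's theorem \cite{St55} gives a unital
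$*$-representation $\pi_A\colon A\to\Bc(\Hc_A)$ and an isometry
$V\colon\Hc_0\to\Hc_A$ such that $\Phi=V^*\pi_A(\cdot)V$ and $\pi_A(A)V\Hc_0$ is
total in $\Hc_A$. These conditions determine $(\pi_A,V)$ up to unitary
equivalence.

Let $\Hc_B$ be the closed linear span of $\pi_A(B)V\Hc_0$ and $P$ the orthogonal
projection onto it. The subspace $\Hc_B$ is invariant under the $*$-algebra
$\pi_A(B)$, so $P$ commutes with $\pi_A(B)$. The representation
$\pi_B(b)=\pi_A(b)|_{\Hc_B}$ of $B$ is the Stinespring representation of
$\Phi|_B$. With the \emph{Stinespring data} $(\pi_A,\pi_B,P)$ we associate the
bundles
$$
D=\G_A\times_{\G_B}\Hc_B\qquad\text{and}\qquad D^{\U}=\U_A\times_{\U_B}\Hc_B.
$$
The map $[(u,f)]\mapsto[(u,f)]$ identifies $D^{\U}$ with the part of $D$ over
$\lambda(\U_A/\U_B)$.
\qed
\end{definition}

\begin{definition}\label{action}
The group $\G_A$ acts on $D$ by $c\cdot[(a,f)]=[(ca,f)]$. Its \emph{natural
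action} on the space $\Oc(\G_A/\G_B,D)$ of holomorphic sections is
$(\mu(c)\sigma)(s)=c\cdot\sigma(c^{-1}s)$. In the description \eqref{sections},
$\mu(c)$ replaces $\varphi$ by $\varphi(c^{-1}\,\cdot\,)$.

Restricting $\varphi$ to $\U_A$ gives an element of the space
$\Co(\U_A/\U_B,D^{\U})$ of real analytic sections, and this restriction map is
injective. Indeed, if $\varphi$ vanishes on $\U_A$, then for $u\in\U_A$ and
$Y\in A_\sa$ the entire function $z\mapsto\varphi(ue^{zY})$ vanishes on the
imaginary axis, whence $\varphi(ue^Y)=0$.

For unitary $c$, the formula for $\mu(c)$ applies to all sections of $D^{\U}$ and
commutes with restriction. A general $c\in\G_A$ need not preserve
$\lambda(\U_A/\U_B)$. It acts on a section of $D^{\U}$ through the holomorphic
extension of that section, whenever there is one; compare
\cite[Remark~5.5]{BG08}.
\qed
\end{definition}

The next statement is \cite[Theorem~6.10]{BG08}. The hypothesis
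$\Phi\circ E=\Phi$ made there is not needed.

\begin{theorem}\label{main}
Let $\1\in B\subseteq A$ be $C^*$-algebras, $E\colon A\to B$ a conditional
expectation, and $\Phi\colon A\to\Bc(\Hc_0)$ a unital completely positive map
with Stinespring data $(\pi_A,\pi_B,P)$.
\begin{itemize}
\item[\rm(a)] Each $a\in\G_A$ factors uniquely as $a=u(a)e^{\ie X(a)}b(a)$ with
$(u(a),X(a),b(a))$ in $\U_A\times\pg\times\G_B^+$, and this triple defines a real
analytic diffeomorphism of $\G_A$ onto $\U_A\times\pg\times\G_B^+$.
In particular $a\G_B=u(a)e^{\ie X(a)}\G_B$.

\item[\rm(b)] The rule $(ue^{\ie X}\G_B)^{-*}=ue^{-\ie X}\G_B$, for $u\in\U_A$ and
$X\in\pg$, defines an antiholomorphic involutive diffeomorphism of $\G_A/\G_B$
whose set of fixed points is $\lambda(\U_A/\U_B)$.

\item[\rm(c)] The map $ue^{\ie X}\G_B\mapsto u\U_B$ makes $\G_A/\G_B$ a vector
bundle over $\U_A/\U_B$, and $ue^{\ie X}\G_B\mapsto[(u,X)]$ is an isomorphism of
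it onto the tangent bundle $\U_A\times_{\U_B}\pg$.

\item[\rm(d)] The formulas
$$
\gamma(h)(a\G_B)=[(a,P\pi_A(a)^{-1}h)],\qquad
\gamma^{\U}(h)=\gamma(h)|_{\U_A/\U_B}
$$
define injective linear maps from $\Hc_A$ into $\Oc(\G_A/\G_B,D)$ and
$\Co(\U_A/\U_B,D^{\U})$, respectively. Their ranges $\Hc(E,\Phi)$ and
$\Hc^{\U}(E,\Phi)$ are thus Hilbert spaces isometric to $\Hc_A$.
For all $c\in\G_A$ we have the commutative diagram
$$
\begin{CD}
\Hc_A @>{\gamma^{\U}}>> \Hc^{\U}(E,\Phi) @>{\simeq}>> \Hc(E,\Phi)\\
@V{\pi_A(c)}VV @VV{\mu(c)}V @VV{\mu(c)}V\\
\Hc_A @>{\gamma^{\U}}>> \Hc^{\U}(E,\Phi) @>{\simeq}>> \Hc(E,\Phi)
\end{CD}
$$
in which $\simeq$ is holomorphic extension. In particular
$\gamma\circ\pi_A(c)=\mu(c)\circ\gamma$.

\item[\rm(e)] The tangent map $T_{\1}\mu$ at $\1$ of
$\mu\colon\G_A\to\Bc(\Hc(E,\Phi))$ is a $*$-representation of the algebra $A$
which extends $\mu$. For some isometry $V_{E,\Phi}\colon\Hc_0\to\Hc(E,\Phi)$,
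$$
\Phi(a)=V_{E,\Phi}^*\,(T_{\1}\mu)(a)\,V_{E,\Phi}\qquad(a\in A).
$$
\end{itemize}
\end{theorem}

\begin{proof}
Assertion (a) is Theorem~\ref{PR}, and (c) is Corollary~\ref{tangent}.

(b) The map $a\mapsto a^{-*}:=(a^{-1})^*$ is an antiholomorphic involutive
automorphism of $\G_A$ which preserves $\G_B$. It therefore induces an
antiholomorphic involution of $\G_A/\G_B$. Since $\ie X$ is self-adjoint,
$(ue^{\ie X})^{-*}=ue^{-\ie X}$. Under $\Psi$ the involution becomes
$[(u,X)]\mapsto[(u,-X)]$, whose fixed points form the zero section.

(d) The function $\varphi_h(a)=P\pi_A(a^{-1})h$ is holomorphic on $\G_A$. It
satisfies \eqref{sections} with $\rho=\pi_B$, because $P$ commutes with
$\pi_A(B)$. So $\gamma(h)$ is a holomorphic section and $\gamma^{\U}(h)$ is a real
analytic one. If $\varphi_h$ vanishes on $\U_A$, then $h$ is orthogonal to
$\pi_A(\U_A)\Hc_B$. This set is total, since $\U_A$ spans $A$ and
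$V\Hc_0\subseteq\Hc_B$. Hence $\gamma^{\U}$ and $\gamma$ are injective, and we use
them to carry the inner product of $\Hc_A$ to their ranges. The diagram commutes
because $\varphi_h(c^{-1}a)=\varphi_{\pi_A(c)h}(a)$.

(e) By (d), the action $\mu$ on $\Hc(E,\Phi)$ is the restriction to the open set
$\G_A$ of the $*$-representation $a\mapsto\gamma\pi_A(a)\gamma^{-1}$ of $A$. The
latter is a bounded linear map, so it equals $T_{\1}\mu$. As $\gamma$ is unitary,
we may take $V_{E,\Phi}=\gamma V$.
\end{proof}

\begin{remark}\label{kernel}
The Hilbert spaces in (d) are the reproducing kernel spaces of \cite{BG08}, with
the same inner products. In that paper the fibers of $D$ over $s^{-*}$ and
$s=a\G_B$ are paired by
$\bigl([(a^{-*},f')]\mid[(a,f)]\bigr)_{s^{-*},s}=(f'\mid f)$, and the kernel
attaches to $\xi=[(a,f)]$ the section
$$
K_\xi(c\G_B)=[(c,P\pi_A(c^{-1}a)f)].
$$
Its Hilbert space of sections is characterized by two properties: the $K_\xi$
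form a total subset, and $(\sigma\mid K_\xi)=(\sigma(s^{-*})\mid\xi)_{s^{-*},s}$
for every $\sigma$ in the space. Now $K_\xi=\gamma(\pi_A(a)f)$, so these sections
are total in $\Hc(E,\Phi)$, and
$$
(\gamma(h)\mid K_\xi)=(h\mid\pi_A(a)f)=(P\pi_A(a^*)h\mid f)
=\bigl(\gamma(h)(s^{-*})\mid\xi\bigr)_{s^{-*},s}.
$$
Taking $a$ and $c$ unitary gives the same conclusion for $\Hc^{\U}(E,\Phi)$.
\qed
\end{remark}

\begin{remark}\label{compatible}
If $\Phi\circ E=\Phi$, then in addition $P$ is induced by $E$, as in
\cite[Lemma~6.7]{BG08}. Indeed, for $a\in A$ and $b\in B$ we get
$\Phi(b^*(a-E(a)))=0$. So $\pi_A(a-E(a))V\Hc_0$ is orthogonal to $\Hc_B$, that is,
$P\pi_A(a)V=\pi_A(E(a))V$.
\qed
\end{remark}

\section{A further application}\label{karcher}

Section~\ref{polar} also gives a short route to the Karcher mean. Existence and
uniqueness in the next statement were proved in \cite{LL14} for $\Bc(\Hc)$, and
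in \cite{LP17} and \cite{La19} in general. The last of these papers also proves
analyticity in each variable separately.

\begin{corollary}\label{mean}
Let $C$ be a unital $C^*$-algebra, and let $w_1,\dots,w_n$ be positive numbers
with sum $1$. For all $p_1,\dots,p_n\in\G_C^+$ the equation
$$
\sum_{j=1}^nw_j\log(x^{-1/2}p_jx^{-1/2})=0
$$
has exactly one solution $x\in\G_C^+$, and $x$ is a real analytic function of
$(p_1,\dots,p_n)$.
\end{corollary}

\begin{proof}
Let $A$ be the direct sum of $n$ copies of $C$, let $B$ be the diagonal copy of
$C$, and put $E(c_1,\dots,c_n)=\sum_jw_jc_j$. For
$a=(p_1^{1/2},\dots,p_n^{1/2})$ the equation reads $F(ax^{-1/2})=0$. By
\eqref{zeros} and Theorem~\ref{PR}, its only solution is $x=b(a)^2$.
\end{proof}

\begin{remark}\label{yamazaki}
Lemma~\ref{key}, applied at the zero $ab(a)^{-1}$ of $F$ with $Z=\log b(a)$,
shows that
$$
\|\log b(a)\|\le\|E(\log|a|)\|\qquad(a\in\G_A)
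$$
for every conditional expectation. In Corollary~\ref{mean} this reads
$\|\log x\|\le\|\sum_jw_j\log p_j\|$. For matrices, that bound also follows from
Yamazaki's theorem \cite{Ya12} that $\sum_jw_j\log p_j\le0$ implies $x\le\1$.
There the inequality is a property of a mean already known to exist, whereas here
it comes first and is used to construct the mean.
\qed
\end{remark}

\end{document}
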